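\documentclass[a4paper,reqno]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\states}{\mathcal{X}}
\newcommand{\topclass}{\states_{\mathrm{top}}}
\newcommand{\gamblesX}{\mathcal{L}(\states)}
\newcommand{\lt}{\underline{T}}
\newcommand{\lrate}{\underline{Q}}
\newcommand{\urate}{\overline{Q}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short Proof of the Ergodicity Criterion for\\
Imprecise Continuous-Time Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower transition rate operator is a superadditive analogue of an intensity
matrix. It is called ergodic if every solution of the associated non-linear
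differential equation tends to a constant function. De Bock characterised
ergodicity by two reachability conditions, which he obtained through a
reduction to the theory of imprecise discrete-time Markov chains. We give a
short, self-contained proof of his theorem that works with the differential
equation alone. Sufficiency comes from the vanishing of a derivative at an
interior extremum, and necessity from trapping a solution between two
indicator functions.
\end{abstract}

\section{Introduction}

Let $Q$ be the intensity matrix of a Markov chain with finitely many states,
and draw an arrow from $x$ to $y$ whenever $Q(x,y)>0$. It is classical that
$e^{Qt}f$ tends to a constant for every function $f$ precisely when some state
can be reached from all the others along these arrows. Whether the chain
forgets its initial state can thus be read off from the signs of the entries
of $Q$.

When the rates are only known to lie in some set, $Q$ gives way to a
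superadditive operator $\lrate$, and $e^{Qt}f$ to the solution $\lt_tf$ of
\begin{equation}\label{eq:ode}
\frac{d}{dt}\lt_tf=\lrate\,\lt_tf\quad\text{for $t\geq0$,}\qquad\lt_0f=f.
\end{equation}
This solution describes the lower expectations of an imprecise continuous-time
Markov chain~\cite{Krak,Skulj}. De Bock~\cite[Theorem~15]{DeBockPreprint}
showed that signs still decide the matter: $\lt_tf$ tends to a constant for
every $f$ if and only if the states that are \emph{upper} reachable from
everywhere form a non-empty set that is \emph{lower} reachable from everywhere.
See also the journal version~\cite[Theorem~19]{DeBockJournal}.

The proof in Reference~\cite{DeBockPreprint} has several stages. It shows that
$\lt_t$ is a lower transition operator, and that it is a limit of Euler
products. It then invokes the discrete-time ergodicity theorem of Hermans and
De Cooman~\cite{Hermans}, proves that the relevant signs of $\lt_t$ do not
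depend on $t>0$, and determines these signs from the Euler products. Erreygers
and De Bock~\cite{Erreygers} later added a characterisation through
coefficients of ergodicity of such products, again relying on the discrete-time
theory.

We prove the same theorem, in the same generality, without any of these stages.
We need one inequality for $\lrate$ and the comparison principle that follows
from it. Beyond calculus, the only result that we take for granted is the
Picard--Lindel\"of theorem, which serves to define $\lt_t$.

Our tools are not new. The comparison principle is of the classical
M\"uller--Kamke type~\cite{Walter}, and the inequality behind it is a form of
the positive maximum principle, studied for non-linear rate operators by
Nendel~\cite{Nendel}. For sufficiency we use LaSalle's invariance
argument~\cite{LaSalle}. The closest earlier use of it that we know of is in the
work of Angeli and Manfredi on consensus
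protocols~\cite{AngeliPetri,AngeliRobust}. In the proof of
\cite[Theorem~1]{AngeliRobust}, they pass to a limiting trajectory with constant
maximum and minimum, argue that its sets of maximisers and minimisers eventually
stop changing, and conclude that the vector field vanishes on these sets. We
skip the middle step by differentiating at an interior time. Their theorem does
not cover the present one, because it requires a group of states to pull another
state both upwards and downwards.\footnote{For example,
$\lrate f\coloneqq\min f-f$ is ergodic although no state is ever pulled
upwards. One-sided influences along the edges of a graph are treated in
Reference~\cite{Manfredi}, but lower reachability concerns the one-sided
influence of sets of states.} Finally, the two indicators that we use for
necessity are continuous-time counterparts of the invariant faces of the
hypercube in the work of Akian, Gaubert and Hochart~\cite[Section~4]{Akian}.
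Our contribution is to combine these ideas into a direct proof of De Bock's
criterion.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rate} states the
inequality for $\lrate$, and Section~\ref{sec:ode} the comparison principle.
Section~\ref{sec:ergodic} presents the theorem and the idea of its proof, and
Section~\ref{sec:conclusions} contains some closing remarks. Complete proofs
are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\states$ is a non-empty finite set, and $\gamblesX$ is the space of
real functions on $\states$, with the pointwise order and the maximum norm
$\norm{\cdot}$. Real numbers are identified with constant functions. The
indicator of $A\subseteq\states$ is written $\ind{A}$, and $\ind{x}$ abbreviates
$\ind{\{x\}}$.

\section{Lower transition rate operators}\label{sec:rate}

We use the axioms of Reference~\cite{DeBockPreprint}.

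\begin{definition}[Lower transition rate operator]
A map $\lrate\colon\gamblesX\to\gamblesX$ is a lower transition rate operator if
\begin{enumerate}[label=\upshape R\arabic*:,ref=R\arabic*,leftmargin=3em]
\item\label{R:const} $\lrate(\mu)=0$ for all $\mu\in\reals$;
\item\label{R:super} $\lrate(f+g)\geq\lrate f+\lrate g$ for all
$f,g\in\gamblesX$;
\item\label{R:hom} $\lrate(\lambda f)=\lambda\lrate f$ for all $f\in\gamblesX$
and $\lambda\geq0$;
\item\label{R:sign} $\lrate\ind{y}(x)\geq0$ for all distinct $x,y\in\states$.
\end{enumerate}
Its conjugate is given by $\urate f\coloneqq-\lrate(-f)$.
\end{definition}

We fix such an operator for the rest of the paper. The following inequality
drives all of our arguments.

\begin{proposition}\label{prop:max}
Let $f,g\in\gamblesX$. If $f-g$ attains its maximum at $x$, then
$\lrate f(x)\leq\lrate g(x)$.
\end{proposition}

\section{The differential equation}\label{sec:ode}

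The operator $\lrate$ is Lipschitz continuous.\footnote{By \ref{R:super} and
\ref{R:hom}, $\lrate f-\lrate g\geq\lrate(f-g)\geq-K\norm{f-g}$ with
$K\coloneqq\sum_{x\in\states}(\norm{\lrate\ind{x}}+\norm{\lrate(-\ind{x})})$,
and $f$ and $g$ can be interchanged.} By the Picard--Lindel\"of theorem,
Equation~\eqref{eq:ode} therefore has exactly one solution on $[0,\infty)$ for
each $f\in\gamblesX$, as was shown before by \v{S}kulj~\cite{Skulj}. Uniqueness
gives
\begin{equation}\label{eq:semigroup}
\lt_{s+t}=\lt_s\lt_t\quad\text{for all $s,t\geq0$.}
\end{equation}
Everything else that we need to know about $\lt_t$ comes from a comparison
principle.

\begin{proposition}\label{prop:comparison}
Let $t\mapsto u_t$ and $t\mapsto v_t$ be differentiable maps from $[0,\infty)$
to $\gamblesX$ such that $\frac{d}{dt}u_t\leq\lrate u_t$ and
$\frac{d}{dt}v_t\geq\lrate v_t$. Then
\begin{equation*}
\max(u_t-v_t)\leq\max(u_0-v_0)\quad\text{for all $t\geq0$.}
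\end{equation*}
\end{proposition}

In particular, for all $f,g,h\in\gamblesX$ and $t\geq0$:
\begin{enumerate}[label=T\arabic*:,ref=T\arabic*,leftmargin=3em]
\item\label{T:nonexp} $\norm{\lt_tf-\lt_tg}\leq\norm{f-g}$;
\item\label{T:trap} if $g\leq f\leq h$ and $\lrate g\geq0\geq\lrate h$, then
$g\leq\lt_tf\leq h$;
\item\label{T:bounds} $\min f\leq\lt_tf\leq\max f$.
\end{enumerate}

\section{Ergodicity and reachability}\label{sec:ergodic}

The next three definitions are those of Reference~\cite{DeBockPreprint}.

\begin{definition}[Ergodicity]
We call $\lrate$ ergodic if, for each $f\in\gamblesX$, $\lt_tf$ converges to a
constant function as $t\to\infty$.
\end{definition}

\begin{definition}[Upper reachability]
Draw an arrow from $x$ to $y$ whenever $x\neq y$ and $\urate\ind{y}(x)>0$. A
state is upper reachable from $x$ if it is the end of a directed path, possibly
of length zero, that starts in $x$.
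\end{definition}

\begin{definition}[Lower reachability]\label{def:lower}
Given $A\subseteq\states$, put $A_0\coloneqq A$ and
\begin{equation*}
A_{k+1}\coloneqq A_k\cup\{x\in\states\setminus A_k\colon\lrate\ind{A_k}(x)>0\}
\quad\text{for $k\geq0$,}
\end{equation*}
and let $n$ be the least index with $A_{n+1}=A_n$. The set $A$ is lower
reachable from $x$ if $x\in A_n$.
\end{definition}

Let $\topclass$ be the set of states that are upper reachable from every state;
Reference~\cite{DeBockPreprint} denotes it by $\states_{\mathrm{1A}}$. Call a
set of states \emph{closed} if no arrow leaves it. The states that are upper
reachable from $x$ form the smallest closed set containing $x$, and so
\begin{equation}\label{eq:top}
\text{$\topclass$ is the intersection of all non-empty closed sets.}
\end{equation}

\begin{theorem}[De Bock]\label{theo:main}
A lower transition rate operator $\lrate$ is ergodic if and only if $\topclass$
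is non-empty and lower reachable from every $x\in\states\setminus\topclass$.
\end{theorem}

The idea of the proof is as follows. Every solution accumulates on a solution
whose maximum and minimum are constant in time. At a positive time, the
derivative of the latter vanishes in each state where one of these extremes is
attained. By Proposition~\ref{prop:max}, the maximum then spreads along arrows
to all of $\topclass$, whereas the property of exceeding the minimum spreads
from each $A_k$ to $A_{k+1}$. Under the stated conditions, this forces the two
extremes to coincide. If the conditions fail, we find a solution that is trapped
between two indicators with no constant function between them.

\section{Conclusions}\label{sec:conclusions}

Both halves of De Bock's criterion follow from Proposition~\ref{prop:max} and
the comparison principle that it implies. No discretisation of time is needed,
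so the question of periodicity never arises. We also never use that $\lt_t$ is
superadditive, or that $\lt_tf$ converges in the non-ergodic case as
well~\cite{DeBockJournal}. Like the theorem itself, the argument is qualitative:
it uses compactness and provides no explicit rate of convergence. For
quantitative results we refer to Reference~\cite{Erreygers}.

\begin{thebibliography}{99}

\bibitem{Krak}
T.~Krak, J.~De~Bock, A.~Siebes, Imprecise continuous-time Markov chains,
International Journal of Approximate Reasoning 88 (2017) 452--528.

\bibitem{Skulj}
D.~\v{S}kulj, Efficient computation of the bounds of continuous time imprecise
Markov chains, Applied Mathematics and Computation 250 (2015) 165--180.

\bibitem{DeBockPreprint}
J.~De~Bock, Convergence of imprecise continuous-time Markov chains (2016),
arXiv:1602.05478.

\bibitem{DeBockJournal}
J.~De~Bock, The limit behaviour of imprecise continuous-time Markov chains,
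Journal of Nonlinear Science 27 (2017) 159--196.

\bibitem{Hermans}
F.~Hermans, G.~de~Cooman, Characterisation of ergodic upper transition
operators, International Journal of Approximate Reasoning 53 (2012) 573--583.

\bibitem{Erreygers}
A.~Erreygers, J.~De~Bock, Imprecise continuous-time Markov chains: efficient
computational methods with guaranteed error bounds, Proceedings of Machine
Learning Research 62 (2017) 145--156; extended version arXiv:1702.07150.

\bibitem{Walter}
W.~Walter, Differential and Integral Inequalities, Springer, Berlin, 1970.

\bibitem{Nendel}
M.~Nendel, Markov chains under nonlinear expectation, Mathematical Finance 31
(2021) 474--507; arXiv:1803.03695.

\bibitem{LaSalle}
J.~P.~LaSalle, Some extensions of Liapunov's second method, IRE Transactions on
Circuit Theory 7 (1960) 520--527.

\bibitem{AngeliPetri}
D.~Angeli, S.~Manfredi, A Petri net approach to consensus in networks with
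joint-agent interactions, Automatica 110 (2019).

\bibitem{AngeliRobust}
D.~Angeli, S.~Manfredi, On adversary robust consensus protocols through
joint-agent interactions (2019), arXiv:1901.02725.

\bibitem{Manfredi}
S.~Manfredi, D.~Angeli, Necessary and sufficient conditions for consensus in
nonlinear monotone networks with unilateral interactions, Automatica 77 (2017)
51--60.

\bibitem{Akian}
M.~Akian, S.~Gaubert, A.~Hochart, Ergodicity conditions for zero-sum games,
Discrete and Continuous Dynamical Systems 35 (2015) 3901--3931;
arXiv:1405.4658.

\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:rate}}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
With $\mu\coloneqq f(x)-g(x)$, we can write
$g=f-\mu+\sum_{y\neq x}\lambda_y\ind{y}$ with all $\lambda_y\geq0$. By
\ref{R:const}--\ref{R:sign},
\begin{equation*}
\lrate g(x)\geq\lrate f(x)+\sum_{y\neq x}\lambda_y\lrate\ind{y}(x)
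\geq\lrate f(x).\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs for Section~\ref{sec:ode}}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Fix $t\geq0$ and $\epsilon>0$, and let $(s,x)$ maximise
$u_s(x)-v_s(x)-\epsilon s$ over $[0,t]\times\states$. If $s>0$, the time
derivative at this point is non-negative, and so
\begin{equation*}
\epsilon\leq\frac{d}{ds}\big(u_s(x)-v_s(x)\big)
\leq\lrate u_s(x)-\lrate v_s(x)\leq0,
\end{equation*}
where the last step uses Proposition~\ref{prop:max}. This is impossible, so
$s=0$. Hence $\max(u_t-v_t)-\epsilon t\leq\max(u_0-v_0)$, and we let
$\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of \ref{T:nonexp}--\ref{T:bounds}]
Apply Proposition~\ref{prop:comparison} with $(u_t,v_t)$ equal to
$(\lt_tf,\lt_tg)$ and $(\lt_tg,\lt_tf)$ for \ref{T:nonexp}, and to $(g,\lt_tf)$
and $(\lt_tf,h)$ for \ref{T:trap}. By \ref{R:const}, \ref{T:bounds} is the case
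$g=\min f$, $h=\max f$ of \ref{T:trap}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ergodic}}

Let $A_0\subseteq A_1\subseteq\dots\subseteq A_n$ be the sets of
Definition~\ref{def:lower} for $A=\topclass$. The conditions of
Theorem~\ref{theo:main} say that $\topclass\neq\emptyset$ and $A_n=\states$.

\begin{proof}[Proof of Theorem~\ref{theo:main}: sufficiency]
Assume these conditions and fix $f\in\gamblesX$. By \ref{T:bounds} and
Equation~\eqref{eq:semigroup}, the intervals $[\min\lt_tf,\max\lt_tf]$ decrease
to an interval $[m,M]$ as $t\to\infty$. It suffices to show that $m=M$.

Since $\lt_tf$ is bounded, there are times $t_j\to\infty$ for which $\lt_{t_j}f$
converges to some $g$. By \ref{T:nonexp} and Equation~\eqref{eq:semigroup},
$\lt_sg=\lim_j\lt_{s+t_j}f$, so $\lt_sg$ has minimum $m$ and maximum $M$ for
every $s\geq0$. Put $h\coloneqq\lt_1g$. If $h(x)$ equals $m$ or $M$, then
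$s\mapsto\lt_sg(x)$ has an extremum at the interior point $s=1$, where its
derivative is $\lrate h(x)$. Thus
\begin{equation}\label{eq:fermat}
\lrate h(x)=0\quad\text{whenever $h(x)\in\{m,M\}$.}
\end{equation}

Suppose that $h(x)=M>h(y)$, and put $\delta\coloneqq M-h(y)>0$. Then
$h+\delta\ind{y}$ attains its maximum at $x$, so Equation~\eqref{eq:fermat},
Proposition~\ref{prop:max} and \ref{R:hom} give
\begin{equation*}
0=\lrate h(x)\leq\lrate(-\delta\ind{y})(x)=-\delta\,\urate\ind{y}(x).
\end{equation*}
Hence there is no arrow from $x$ to $y$. The maximisers of $h$ therefore form a
non-empty closed set, and \eqref{eq:top} shows that $h=M$ on $\topclass=A_0$.

Now assume that $m<M$, so that $h>m$ on $A_0$. Suppose that $h>m$ on $A_k$, and
choose $\delta>0$ with $h\geq m+\delta\ind{A_k}$. If $h(x)=m$, then $x\notin A_k$
and $\delta\ind{A_k}-h$ attains its maximum at $x$. As before,
\begin{equation*}
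\delta\,\lrate\ind{A_k}(x)\leq\lrate h(x)=0,
\end{equation*}
so $x\notin A_{k+1}$. Thus $h>m$ on $A_{k+1}$. By induction, $h>m$ on
$A_n=\states$, which contradicts $\min h=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}: necessity]
Assume that $\lrate$ is ergodic. Then for all $C,S\subseteq\states$,
\begin{equation}\label{eq:trap}
\emptyset\neq C\subseteq S\ \text{ and }\ \lrate\ind{C}\geq0\geq\lrate\ind{S}
\quad\Rightarrow\quad S=\states.
\end{equation}
Indeed, \ref{T:trap} gives $\ind{C}\leq\lt_t\ind{C}\leq\ind{S}$ for all $t$, so
in the limit $\ind{C}\leq c\leq\ind{S}$ for some constant $c$. This forces
$c\geq1$ and $S=\states$.

Every closed set $C$ satisfies $\lrate\ind{C}\geq0$. At $x\notin C$, this is
Proposition~\ref{prop:max} with $f=0$ and $g=\ind{C}$. At $x\in C$, we apply
\ref{R:const} and \ref{R:super} to $\ind{C}=1-\sum_{y\notin C}\ind{y}$ and get
$\lrate\ind{C}(x)\geq-\sum_{y\notin C}\urate\ind{y}(x)\geq0$.

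Let $C$ and $D$ be non-empty closed sets. By \ref{R:const} and \ref{R:super},
$\lrate\ind{\states\setminus D}\leq-\lrate\ind{D}\leq0$, so \eqref{eq:trap}
rules out $C\subseteq\states\setminus D$. Hence $C\cap D$ is again a non-empty
closed set. As $\states$ is finite, it follows from \eqref{eq:top} that
$\topclass$ is non-empty and closed.

Finally, $\lrate\ind{A_n}\leq0$. Outside $A_n$ this holds because $A_{n+1}=A_n$,
and on $A_n$ it is Proposition~\ref{prop:max} with $f=\ind{A_n}$ and $g=0$.
Taking $C=\topclass$ and $S=A_n$ in \eqref{eq:trap}, we obtain $A_n=\states$.
\end{proof}

\end{document}
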